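# On the Bessis–Moussa–Villani property for symmetric functions and matrix polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stahl's theorem, formerly the Bessis–Moussa–Villani conjecture, asserts that $\operatorname{Tr}(A+tB)^p$ has nonnegative coefficients when $A,B$ are positive semidefinite. We prove that the same holds for every symmetric polynomial with nonnegative coefficients in the eigenvalues of $A+tB$. This answers a question of Johnson, Leichenauer, McNamara and Costas on the principal minors of $(A+tB)^p$. The pencil may moreover be replaced by any hyperbolic matrix polynomial with positive semidefinite coefficients, which gives a theorem in arbitrarily many noncommuting matrices. We also obtain a version for a single derivative of a smooth symmetric function. The proofs rest on one application of the maximum principle and do not use Stahl's theorem.

## 1. Introduction

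In [S], Stahl proves the conjecture of Bessis, Moussa and Villani [BMV]. In the equivalent form found by Lieb and Seiringer [LS1], his theorem states that the coefficients $\alpha_{p,r}(A,B)$ in

$$\operatorname{Tr}(A+tB)^p=\sum_{r=0}^p\alpha_{p,r}(A,B)\,t^r \tag{1}$$

are nonnegative for all $n\times n$ matrices $A,B\ge0$. Hägele [H] had earlier treated $p\le7$ by sums of Hermitian squares. The range of that method was determined by Landweber and Speer [LaS] and in [KS, B, CDT], and it does not reach the general case. After Stahl's work, Heinävaara [Hei] proved the stronger statement that $\operatorname{Tr}h(A+tB)$ has nonnegative $r$th derivative whenever $h^{(r)}\ge0$ and $B\ge0$. There are now also infinite-dimensional versions [PS, PRT].

These theorems have two restrictions in common: they treat one eigenvalue at a time, and they involve only two matrices. It is natural to ask whether the positivity in (1) depends on either.

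Concerning the first, Johnson, Leichenauer, McNamara and Costas [JLMC] asked in 2005 whether the sum of the $k\times k$ principal minors of $(A+tB)^p$ has positive coefficients for positive definite $A,B$. The case $k=1$ is the BMV conjecture. Lieb and Seiringer [LS2] deduced the analogous property of $e^{A-tB}$ from Stahl's theorem. That case is special, because an exterior power of $e^{A-tB}$ is again the exponential of a pencil, whereas the $k$th exterior power of $A+tB$ has degree $k$ in $t$. We know of no earlier solution of the polynomial problem. Concerning the second restriction, some hypothesis is certainly needed, since $\operatorname{Tr}(ABC+ACB)$ can be negative for $A,B,C\ge0$.

In this paper we remove both restrictions. For a symmetric function $f$ of $n$ variables and an $n\times n$ matrix $M$ with eigenvalues $\mu_1,\dots,\mu_n$, write

$$f[M]=f(\mu_1,\dots,\mu_n).$$

We consider matrix polynomials

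$$H(t)=A_0+tA_1+\dots+t^dA_d,\qquad A_j\ge0,\quad d\ge 1,$$

subject to the following hypothesis.

**Condition R:** For each $v\in\mathbb C^n$, the scalar polynomial $h_v(t)=v^*H(t)v$ either vanishes identically or has only real zeros.

When $A_d$ is invertible this is the usual definition of a hyperbolic matrix polynomial [M]. A scalar polynomial with positive constant term and only negative zeros is a product of linear factors with nonnegative coefficients. Our main theorem shows that the resulting positivity survives for matrices, although the individual eigenvalues of $H(t)$ are no longer polynomials. We first record some examples.

**Proposition 1:** *Let $A,B,C,B_1,\dots,B_m$ be positive semidefinite. Condition R holds for*

*(a) $H(t)=A+tB$;*

*(b) $H(t)=A+tB+t^2C$, provided $B\ge sA+s^{-1}C$ for some $s>0$;*

*(c) $H(t)=\sum_{j=1}^mB_j\prod_{i\ne j}(t+x_i)$, for any $m\ge2$ and $x_1,\dots,x_m\ge0$.*

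**Proof:** Part (a) is trivial. In (b) we have $(v^*Bv)^2\ge4(v^*Av)(v^*Cv)$. In (c), the quotient $h_v(t)/\prod_i(t+x_i)$ equals $\sum_j v^*B_jv/(t+x_j)$. For nonreal $t$ its imaginary part is nonzero unless every $v^*B_jv$ vanishes. ∎

In (c) no relation among the matrices is assumed.

## 2. Positive results

In this section we prove two theorems. The first concerns all the coefficients of a polynomial, and the second a single derivative of a smooth function.

**Theorem 2:** *Let $H$ satisfy Condition R, and let $f$ be a symmetric polynomial in $n$ variables with nonnegative coefficients. Then every coefficient of the polynomial $f[H(t)]$ is nonnegative.*

Taking $H(t)=A+tB$ and $f=\sum_j x_j^p$ recovers Stahl's theorem. Taking $f=e_k(x_1^p,\dots,x_n^p)$, with $e_k$ the elementary symmetric polynomial, gives the sum of the $k\times k$ principal minors of $(A+tB)^p$. Taking $H$ from Proposition 1(c) gives a BMV theorem for $m$ arbitrary positive semidefinite matrices.

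Strict positivity follows at once. Suppose that $f\neq0$ is homogeneous of degree $q$ and that $A,B\ge\varepsilon I$ with $\varepsilon>0$. Expand $f(x_1+s,\dots,x_n+s)$ in powers of $s=\varepsilon(1+t)$, and apply the theorem to each coefficient and the pencil $(A-\varepsilon I)+t(B-\varepsilon I)$. Every term has nonnegative coefficients, and one term is $f(1,\dots,1)\,\varepsilon^q(1+t)^q$. Hence all $q+1$ coefficients of $f[A+tB]$ are positive. Thus the question of [JLMC] has an affirmative answer for all $n$, $k$ and $p$.

**Theorem 3:** *Let $r\ge1$, let $I$ be an open interval, and let $f\in C^\infty(I^n)$ be symmetric. Suppose that*

$$\partial^\beta f\ge0\quad\text{for all }\beta\in\{0,\dots,r\}^n\text{ with }|\beta|\ge r. \tag{2}$$

*If $A$ is Hermitian and $B\ge0$, then*

$$\frac{d^r}{dt^r}f[A+tB]\ge0$$

*at every real $t$ for which the spectrum of $A+tB$ lies in $I$.*

For $f=\sum_jh(x_j)$, hypothesis (2) says just that $h^{(r)}\ge0$, and we recover the theorem of [Hei] quoted above. Among the new cases are $\det h(A+tB)$ and all sums of principal minors of $h(A+tB)$, when $h,h',\dots,h^{(r)}\ge0$. For example, one may take $h(x)=x^p$ on $(0,\infty)$ with any real $p\ge r-1$.

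Both theorems will be deduced from the next lemma. Let $\Pi$ be the open upper half-plane, and let $\operatorname{Log}$ be the logarithm with imaginary part in $(-\pi,\pi]$.

**Lemma 4:** *Let $r\ge2$. To each $t\in\Pi$ let there be attached an unordered list $Z(t)$ of complex numbers, of fixed finite length. Suppose that the following hold for some integer $N\ge1$ and some constant $K\ge1$.*

*(i) The list $Z(t)$ depends continuously on $t$. Near each point of $\Pi$ outside a finite set, its members can be numbered so as to be holomorphic in $t$.*

*(ii) Each $z\in Z(t)$ has a representation*

$$z=\sum_{l=1}^N\operatorname{Log}(a_l+b_lt),\qquad -K\le a_l\le K,\quad 0\le b_l\le K, \tag{3}$$

*where $a_l,b_l$ are not both zero and may depend on $t$ and $z$.*

*(iii) $\max_{z\in Z(t)}|\operatorname{Im}e^z|\to0$ as $t$ tends to any point of the real axis.*

*(iv) For small $|t|$ the list splits into two parts $Z'(t)$ and $Z''(t)$. Members of $Z'(t)$ have a representation (3) with every $a_l\ge1/K$, and members of $Z''(t)$ have one in which at least $r-1$ of the $a_l$ are nonpositive. Moreover,*

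$$\sum_{z\in Z'(t)}e^z=g(t)=\sum_{j\ge0}g_jt^j$$

*is a convergent power series with real coefficients.*

*Then $g_r\ge0$.*

We will use two standard facts about the eigenvalues of a matrix polynomial [Ka, Chapter II]. They are continuous as an unordered list, and outside a finite subset of $\mathbb C$ they are locally given by holomorphic functions. If the coefficients are Hermitian, then by Rellich's theorem the eigenvalues can be numbered analytically along the real axis, and $\mu_j'(t)=v_j^*H'(t)v_j$ for suitable unit eigenvectors $v_j$.

**Proof of Theorem 2:** The common kernel of the $A_j$ contributes only zero eigenvalues. We may discard it and set the corresponding variables of $f$ equal to zero. Then $H(\varepsilon)$ is positive definite for $\varepsilon>0$. The polynomial $H(t+\varepsilon)$ has positive semidefinite coefficients and satisfies Condition R, so by letting $\varepsilon\to0$ we may assume that $A_0$ is positive definite. By linearity it suffices to treat

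$$g(t)=\sum_{\sigma\in S_n}\ \prod_{i=1}^n\mu_{\sigma(i)}(t)^{\lambda_i}, \tag{4}$$

where $\mu_j(t)$ are the eigenvalues of $H(t)$ and $\lambda_i$ are nonnegative integers, not all zero. This is a polynomial with real coefficients $g_j$. Since $\mu_j(0)>0$ and $\mu_j'(0)\ge0$, we have $g_0,g_1\ge0$. Now fix $r\ge2$.

Let $v$ be a unit vector. The zeros of $h_v$ are negative, so

$$h_v(t)=h_v(0)\prod_{l=1}^d(1+x_lt),\qquad x_l\ge0,\qquad \sum_lx_l=\frac{v^*A_1v}{v^*A_0v}.$$

Here $h_v(0)$ is bounded above and away from zero, and the $x_l$ are bounded, uniformly in $v$. Putting $a_l=h_v(0)^{1/d}$ and $b_l=a_lx_l$, we obtain

$$h_v(t)=\prod_{l=1}^d(a_l+b_lt),\qquad 1/K\le a_l\le K,\quad 0\le b_l\le K,$$

with $K$ independent of $v$. For $t\in\Pi$ define

$$\ell(t,v)=\sum_{l=1}^d\operatorname{Log}(a_l+b_lt)=\log h_v(0)+\int_0^t\frac{h_v'(s)}{h_v(s)}\,ds,$$

where the integral is taken along the segment. The second expression shows that $\ell$ is continuous in $(t,v)$.

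If $v$ is a unit eigenvector of $H(t)$ with eigenvalue $\mu$, then $h_v(t)=\mu$. Hence $\mu\ne0$, and $\ell(t,v)$ is a logarithm of $\mu$. The unit sphere of the eigenspace is connected, so this logarithm does not depend on $v$. Call it $L(t,\mu)$.

The function $L$ is continuous on the set of pairs $(t,\mu)$ with $t\in\Pi$ and $\mu$ an eigenvalue of $H(t)$. Indeed, along a convergent sequence of such pairs, every subsequence of corresponding unit eigenvectors has a further subsequence converging to an eigenvector for the limit pair. In particular, $L$ is holomorphic along any holomorphic eigenvalue branch.

Let $Z(t)$ be the list of the $n!$ numbers

$$z_\sigma=\sum_{i=1}^n\lambda_i\,L\bigl(t,\mu_{\sigma(i)}(t)\bigr),\qquad \sigma\in S_n.$$

We have just verified (i), and (ii) holds with $N=d\sum_i\lambda_i$. Property (iii) holds because the eigenvalues of $H(t)$ are real for real $t$. Property (iv) holds with $Z''$ empty and $g$ given by (4). Lemma 4 gives $g_r\ge0$. ∎

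**Proof of Theorem 3:** By Rellich's theorem $F(t)=f[A+tB]$ is smooth and the eigenvalues $\mu_j(t)$ are nondecreasing. This settles $r=1$, so let $r\ge2$. It is enough to show that $F^{(r)}\ge0$ in the sense of distributions on a small open interval $J$ about the given point.

This property passes to uniform limits, so after replacing $B$ by $B+\varepsilon I$ we may assume that $B$ is positive definite. Then $\mu_j'>0$. Choose $[c,c']\subset I$ whose interior contains the spectra of $A+tB$ for all $t\in J$.

For a smooth function $h$ of one variable and $x\in[c,c']$, Taylor's formula reads

$$h(x)=\sum_{a=0}^{r-1}h^{(a)}(c)\frac{(x-c)^a}{a!}+\int_c^{c'}h^{(r)}(s)\frac{(x-s)_+^{r-1}}{(r-1)!}\,ds.$$

Apply it to $f$ in each variable, and average over permutations of the variables. There is one term for each $\beta\in\{0,\dots,r\}^n$. Those with $|\beta|<r$ contribute to $F$ a polynomial in $t$ of degree less than $r$. By (2), the others contribute a mixture, with a finite positive measure, of functions

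$$G(t)=\sum_{\sigma\in S_n}\ \prod_{i\in P}\bigl(\mu_{\sigma(i)}(t)-c\bigr)^{\beta_i}\prod_{i\in Q}\bigl(\mu_{\sigma(i)}(t)-s_i\bigr)_+^{r-1},$$

where $Q=\{i:\beta_i=r\}$ and $P$ is its complement. It remains to prove that $G^{(r)}\ge0$ on $J$ as a distribution.

Let $E$ be the finite set of $t\in J$ at which some $\mu_j(t)$ equals some $s_i$. Each summand of $G$ is either analytic on $J$ or of the following form. It vanishes to the left of a point $t_1\in E$. To the right of $t_1$ it is nonnegative and agrees with an analytic function having a zero of order at least $r-1$ at $t_1$. Such a summand is $C^{r-2}$, and its $(r-1)$st derivative has a nonnegative jump at $t_1$. Thus we need only show that $G^{(r)}(t_0)\ge0$ for $t_0\in J\setminus E$. Replacing $A$ by $A+t_0B$, we take $t_0=0$.

For $t\in\Pi$, each eigenvalue has the form $\mu=v^*Av+t\,v^*Bv$ with $v$ a unit vector, and so lies in $\Pi$. Let $Z(t)$ consist of the numbers

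$$z_\sigma=\sum_{i\in P}\beta_i\operatorname{Log}\bigl(\mu_{\sigma(i)}(t)-c\bigr)+(r-1)\sum_{i\in Q}\operatorname{Log}\bigl(\mu_{\sigma(i)}(t)-s_i\bigr),\qquad\sigma\in S_n.$$

Properties (i) and (iii) are clear. Property (ii) holds with $b_l=v^*Bv$ and with $a_l$ equal to $v^*Av-c$ or $v^*Av-s_i$.

For small $|t|$, number the eigenvalues by their analytic branches at $0$. An eigenvector $v$ for $\mu_j(t)$ then satisfies $v^*Av=\mu_j(0)+O(|t|)$. Put $z_\sigma$ in $Z'(t)$ if $\mu_{\sigma(i)}(0)>s_i$ for all $i\in Q$, and in $Z''(t)$ otherwise. In the first case all the $a_l$ are bounded below by a positive constant. In the second case $\mu_{\sigma(i)}(0)<s_i$ for some $i\in Q$, because $0\notin E$, and this index supplies $r-1$ negative $a_l$. The sum of $e^z$ over $Z'(t)$ is the analytic continuation of $G$ from a real neighborhood of $0$. So (iv) holds, and Lemma 4 gives $G^{(r)}(0)\ge0$. ∎

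**Proof of Lemma 4:** Define on $\mathbb C$

$$\Psi(\zeta)=\begin{cases}-\operatorname{Im}e^\zeta,&\operatorname{Im}\zeta<0,\\ 0,&\operatorname{Im}\zeta\ge0.\end{cases}$$

This function is harmonic off the real axis, and in the strip $|\operatorname{Im}\zeta|<\pi$ it equals $\max(-\operatorname{Im}e^\zeta,0)$. It is therefore continuous and subharmonic on $\mathbb C$. Set

$$U(t)=\sum_{z\in Z(t)}\Psi\bigl(z-(r-1)\operatorname{Log}t\bigr),\qquad t\in\Pi.$$

By (i), $U$ is continuous, and it is subharmonic off a finite set. Such a set is removable [R, Section 3.6], so $U$ is subharmonic in $\Pi$.

Write $\theta=\arg t\in(0,\pi)$. The term of $U$ belonging to $z$ is

$$-\operatorname{Im}\bigl(e^z/t^{r-1}\bigr)\ \text{ if }\operatorname{Im}z<(r-1)\theta,\qquad 0\ \text{ otherwise.} \tag{5}$$

Every factor in (3) has argument in $[0,\pi]$, and its argument is at least $\theta$ when $a_l\le0$. We will also use the elementary estimate

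$$0\le\arg(1+ue^{i\theta})\le\frac{u\sin\theta}{1-u}\le2u\theta,\qquad 0\le u\le\tfrac12. \tag{6}$$

We now examine $U$ on the three parts of the boundary.

*Near a nonzero real point.* By (ii), $e^z$ is bounded for bounded $t$. Thus (iii) and (5) show that $U(t)\to0$.

*Near infinity.* Let $|t|\ge1$, and call a factor in (3) large if $b_l|t|\ge2r|a_l|$. A large factor has argument at least $(1-1/r)\theta$. This is clear if $a_l\le0$. If $a_l>0$, write $a_l+b_lt=b_lt(1+ue^{-i\theta})$ with $u\le1/(2r)$, and use (6).

If $z$ has $r$ or more large factors, then $\operatorname{Im}z\ge(r-1)\theta$ and its term in $U$ vanishes. Otherwise it has at most $r-1$ large factors, each of modulus at most $2K|t|$, and its remaining factors have modulus at most $(2r+1)K$. In that case

$$|e^z|\le\bigl((2r+1)K\bigr)^N|t|^{r-1}.$$

Hence $U$ is bounded for $|t|\ge1$, and therefore outside every neighborhood of $0$.

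*Near the origin.* If $z\in Z''(t)$, then $\operatorname{Im}z\ge(r-1)\theta$. If $z\in Z'(t)$ and $|t|$ is small, then (6) gives

$$\operatorname{Im}z\le2NK^2|t|\,\theta<(r-1)\theta.$$

So (5) selects exactly the members of $Z'(t)$, and $U(t)=-\operatorname{Im}\bigl(g(t)/t^{r-1}\bigr)$ for small $t\in\Pi$.

Finally, put

$$V(t)=U(t)+\operatorname{Im}\sum_{j=0}^{r-1}g_j\,t^{\,j-r+1}.$$

The added function is harmonic in $\Pi$, bounded away from the origin, and zero on $\mathbb R\setminus\{0\}$. Near the origin,

$$V(t)=-\operatorname{Im}\bigl(g_rt+g_{r+1}t^2+\cdots\bigr). \tag{7}$$

Thus $V$ is a bounded subharmonic function in $\Pi$ that tends to zero at every point of the real axis. The Phragmén–Lindelöf principle [R, Section 2.3] gives $V\le0$. By (7), $V(iy)=-g_ry+O(y^2)$ as $y\downarrow0$, and so $g_r\ge0$. ∎

## 3. Negative results

In this section we show that three natural strengthenings of these theorems fail, already for $2\times2$ matrices. The first would replace Condition R by a hypothesis on the determinant.

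**Proposition 5:** *There is a quadratic $H(t)$ with positive semidefinite coefficients such that $\det H(t)$ has only real zeros but $\operatorname{Tr}H(t)^3$ has a negative coefficient.*

**Proof:** Let $P_0,P_1,P_2$ be the projections onto three unit vectors in $\mathbb R^2$ at mutual angles $2\pi/3$, and let $H(t)=P_0+\frac12tP_1+t^2P_2$. Then $\det H(t)=\frac38t(1+t)^2$. Since $\operatorname{Tr}P_0P_1P_2=\operatorname{Tr}P_0P_2P_1=-\frac18$, the coefficient of $t^3$ in $\operatorname{Tr}H(t)^3$ is $\frac18-\frac38<0$. ∎

For diagonal $A$ and $B$, the conclusion of Theorem 3 needs only the derivatives of $f$ of order exactly $r$. Davis's theorem [D], that a convex symmetric function of the eigenvalues is convex on Hermitian matrices, might suggest that these derivatives suffice in general. They do not.

**Proposition 6:** *There is a smooth symmetric $f$ on $\mathbb R^2$ with $f_{xx},f_{xy},f_{yy}\ge0$ such that $f[A+tB]$ is not convex in $t$ for some Hermitian $A$ and some $B\ge0$.*

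**Proof:** Let $h$ be smooth and convex, with $h(x)=0$ for $x\le\frac14$ and $h(x)=x-\frac12$ for $x\ge\frac34$. Put

$$f(x,y)=xy+h(x)h(-y)+h(-x)h(y).$$

Clearly $f_{xx},f_{yy}\ge0$. Also $f_{xy}=1-h'(x)h'(-y)-h'(-x)h'(y)\ge0$, since $0\le h'\le1$ and at most one of the two products is nonzero. Take $A=\operatorname{diag}(1,-1)$, and let all entries of $B$ equal $1$. The eigenvalues of $A+tB$ are $t\pm\sqrt{1+t^2}$, and for small $t$ we find $f[A+tB]=\frac14-\sqrt{1+t^2}$. ∎

Heinävaara's proof of Stahl's theorem exhibits $\operatorname{Tr}(A+tB)^p$ as a positive mixture of the same expression for commuting pairs. Theorem 2 has no explanation of this kind.

**Proposition 7:** *Let $f=\sum_{i\ne j}x_i^3x_j$. There are $A,B\ge0$ for which $f[A+tB]$ is not a positive mixture of polynomials $f[a+tb]$ with $a,b\ge0$ diagonal, of any sizes.*

**Proof:** Let $A,B$ be $2\times2$ rank one projections with $\operatorname{Tr}AB=\frac12$. Then

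$$f[A+tB]=\det(A+tB)\,\operatorname{Tr}(A+tB)^2=\tfrac12(t+t^2+t^3).$$

The coefficients of $1$ and $t^4$ vanish, so in a mixture we would have $f[a]=f[b]=0$ almost everywhere. Then $a$ and $b$ each have at most one nonzero entry, and $f[a+tb]$ has no $t^2$ term. This is a contradiction. ∎

## 4. Concluding remarks

Several ideas in the proof come from earlier work. Stahl [S], and Eremenko [E] in his account of Stahl's proof, cut the Riemann surface of the eigenvalues along a level curve of a harmonic function. Dinh, Le and Vuong [DLV] and Păunescu, Rădulescu and Thom [PRT] obtain a Herglotz function by summing the eigenvalues of an auxiliary operator that lie in a half-plane. Heinävaara [Hei] reduces the $r$th derivative to truncated powers of degree $r-1$. The subharmonicity of spectral functions of a holomorphic matrix goes back to Vesentini [V].

The new step is to make the cut in the logarithm of a product, at the level $\operatorname{Im}z=(r-1)\arg t$. Arguments add under multiplication, so the proof is indifferent to whether the linear factors in (3) come from one eigenvalue, from several, or from a matrix polynomial of higher degree. For the polynomial (1) itself, $Z(t)$ is simply the list of the numbers $p\operatorname{Log}\mu_j(t)$, and Lemma 4 gives a short proof of Stahl's theorem.

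The proof does not produce a sum of Hermitian squares, and so it is consistent with the obstructions in [LaS, CDT]. The sign comes instead from the Laplacian of $\Psi$, which is the positive measure $e^x\,dx$ on the real axis.

Proposition 6 shows that the hypotheses of order greater than $r$ in (2) cannot all be dropped. It remains open to describe exactly the symmetric functions for which the conclusion of Theorem 3 holds.
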